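\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\uu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
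\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stable totally geodesic submanifolds]{Stable totally geodesic submanifolds of the classical symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all stable compact totally geodesic submanifolds of the ten classical series of compact symmetric spaces, in every rank. For nine of the series we also show that the stability criterion of Chen, Leung and Nagano is equivalent to one matrix inequality at one point. For the tenth series, $SO(n)$, the inequality is not sufficient, and the list includes all groups transitive on spheres and certain isotropy groups of symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

The first aim of this paper is to find all the stable compact totally geodesic submanifolds of the \emph{classical spaces}. By these we mean the groups $SO(n)$, $SU(n)$, $Sp(n)$, the real (unoriented), complex and quaternionic Grassmannians, and the spaces $SU(n)/SO(n)$, $SU(2n)/Sp(n)$, $Sp(n)/U(n)$, $SO(2n)/U(n)$. The second aim is to replace, in these spaces, the stability criterion of Chen, Leung and Nagano \cite[Theorem 2.1]{CLN} by a matrix inequality.

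That criterion treats one submanifold $N=G/K$ at a time. It involves all simple $G$-modules that have a $K$-type in common with the normal space, so it leaves a branching problem for each $N$. Every representation of a compact Lie group gives rise to such submanifolds. Our main theorem (Theorem \ref{T}) settles all these problems: $N$ is stable if and only if it is a product of blocks from Table \ref{Tab}. Moreover, except in $SO(n)$, stability is equivalent to the nonnegativity of $A\mapsto\sum eAe$ on one normal space. Here tangent vectors are written as symmetric matrices, and $e$ runs through an orthonormal basis of the tangent space of $N$. The theorem is stated in section 2. Sections 3 and 4 prove that the list is complete, and section 5 that its members are stable. Exceptional ambient spaces, and the other coverings and quotients of the classical ones, are not classified here (see Remark \ref{R}).

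Among earlier results, the spaces of rank one were settled by Lawson--Simons \cite{LS} and Ohnita \cite{O1}. Ohnita \cite{O2} also turned the criterion into formulas for the index and nullity, and proved that Helgason spheres are stable. Takeuchi \cite{Tk} showed that a real form of a compact Hermitian symmetric space is stable exactly when it is simply connected. Mashimo and Tasaki \cite{MT1,MT2} studied maximal tori and closed subgroups, and proved that simple subgroups of Dynkin index one are stable. Cartan embeddings were treated in \cite{Ma}, polars and meridians in \cite{CLN,Ta}, certain reflective submanifolds in \cite{Ki}, and maximal totally geodesic submanifolds in rank two in \cite{KT}. A number of entries of Table \ref{Tab} occur in these papers. To our knowledge, previous work in higher rank always concerns submanifolds of a prescribed kind. Our test variations are of the type introduced in \cite{LS}. The use of small highest weights in section 3 is in the spirit of Satake's classification of holomorphic embeddings \cite{Sa}.

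\section{Stability in the classical spaces}

Let $M=U/U^\theta$ be a compact symmetric space, with the metric given by an invariant inner product on the Lie algebra of $U$. Let $N=G/K$ be the orbit through the origin of a closed connected $\theta$-stable subgroup $G$. A \emph{$K$-type} is a simple complex $K$-module. A simple $G$-module $V$ with extremal weight $\mu$ has the Casimir eigenvalue
$$c(V)=c(\mu)=|\mu|^2+\sum_{\alpha>0}|\ip\alpha\mu|,$$
and $c(\nu)\le c(\mu)$ for every weight $\nu$ of $V$.

Let $C$ be the Casimir operator of $G$ on the Lie algebra of $U$. It preserves the normal space at the origin. So the complexified normal space is a sum of $K$-types on which $C$ is scalar, and we call these the \emph{normal types}. Let $C_G$ be the Casimir operator of $G$ on normal vector fields, and $C_K$ that of $K$ on the normal space. The rough Laplacian of the normal bundle is $C_G-C_K$, and the curvature term of the second variation is $C-C_K$. Hence the Jacobi operator is $C_G-C$. Frobenius reciprocity now gives the criterion of \cite{CLN,O2}, whether or not $G$ is semisimple:
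\begin{equation}\label{crit}
\parbox{.84\textwidth}{\emph{$N$ is stable if and only if no normal type on which $C=a$ occurs in a simple $G$-module $V$ with $c(V)<a$.}}
\end{equation}

We describe the classical spaces by their noncompact duals. Let $W$ be a vector space over $\F=\R$, $\C$ or $\HH$ with a compatible Euclidean inner product, and put $\ip AB=\tr_\R AB^t$. In the three \emph{linear series} of Table \ref{Tab}, $\uu=\uu(W)$ is $\fsl(W)$. In the other seven,
$$\uu=\{X\in\End_\F W:\ \sigma X\sigma^{-1}=-X^t\},$$
where $\sigma$ is the linear or antilinear isometry, with $\sigma^2=\pm1$, that represents the defining form. Let $\mathfrak l$ and $\m$ be the skew and the symmetric part of $\uu$. Let $U$ be the connected subgroup of $GL(W_\C)$, $W_\C=W\otimes_\R\C$, with Lie algebra $\mathfrak l+i\m$, and let $\theta$ be complex conjugation. Then $M=U/U^\theta$ is the space in the first column of the table.

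A compact connected totally geodesic submanifold $N$ through the origin corresponds to a Lie triple system $\q\subset\m$. Put $\kk=[\q,\q]$ and $\g=\kk+\q$. Then $N=G/K$, where $G$ is the compact connected group with Lie algebra $\kk+i\q$ and $K=G^\theta$. With $e$ running through an orthonormal basis of $\q$, define
$$QA=\sum_e eAe .$$

An $\F$-subspace of $W$ is \emph{admissible} if it is stable under $\sigma$; in the linear series there is no condition. We call $N$ a \emph{product of the blocks} $\g_s\subset\uu(W_s)$ if $W=W_0\oplus W_1\oplus\dots\oplus W_r$ is an orthogonal sum of admissible subspaces and $\g=\g_1\oplus\dots\oplus\g_r$. Thus $\g$ acts trivially on $W_0$, which may be zero. A block is \emph{indecomposable} if it has no proper nonzero admissible submodule.

\begin{theorem}\label{T}
Let $N$ be a compact connected totally geodesic submanifold through the origin of a classical space $M$. Consider the following conditions.

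{\rm(a)} $N$ is stable.

{\rm(b)} $\ip{QA}A\ge0$ for every $A\in\m$ orthogonal to $\q$.

{\rm(c)} $N$ is a product of blocks from the row of $M$ in Table \ref{Tab}.

\noindent Then {\rm(a)} is equivalent to {\rm(c)} and implies {\rm(b)}. Outside the series $SO(n)$, all three conditions are equivalent.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c|>{\raggedright\arraybackslash}p{6.9cm}}
$M$&$\uu$&$\tau$&blocks\\ \hline
$SU(n)/SO(n)$&$\fsl(n,\R)$&$1$&
$\fsl(k,\R)$;\ \ $\fsp(2k,\R),\fsl(k,\C)\subset\fsl(2k,\R)$;\ \ $\fsp(2k,\C),\fsl(k,\HH)\subset\fsl(4k,\R)$;\ \ $\so(9,1)\subset\fsl(16,\R)$\\ \hline
$SU(n)$&$\fsl(n,\C)$&$1_\C$&
$\fsl(k,\C)$;\ \ $\fsp(2k,\C),\fsl(k,\HH)\subset\fsl(2k,\C)$\\ \hline
$SU(2n)/Sp(n)$&$\fsl(n,\HH)$&$5$&$\fsl(k,\HH)$\\ \hline
$Sp(n)$&$\fsp(2n,\C)$&$3$&
$\fsp(2k,\C)$;\ \ $\fsp(p,q)\subset\fsp(2p+2q,\C)$\\ \hline
$G_a(\HH^{a+b})$&$\fsp(a,b)$&$4$&$\fsp(p,q)$\\ \hline
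$G_a(\C^{a+b})$&$\uu(a,b)$&$0_\C$&
complex;\ \ $\fsp(p,q)\subset\uu(2p,2q)$;\ \ $\so(6,1)\subset\uu(4,4)$\\ \hline
$SO(2n)/U(n)$&$\so^*(2n)$&$6$&complex;\ \ $\so(6,1)\subset\so^*(8)$\\ \hline
$Sp(n)/U(n)$&$\fsp(2n,\R)$&$2$&
complex;\ \ $\fsp(2k,\C)\subset\fsp(4k,\R)$;\ \ $\fsp(p,q)\subset\fsp(4p+4q,\R)$;\ \ $\so(6,1)\subset\fsp(16,\R)$;\ \ $\so(10,1)\subset\fsp(32,\R)$\\ \hline
$G_a(\R^{a+b})$&$\so(a,b)$&$0$&
$\so(p,q)$;\ \ $\su(p,q)\subset\so(2p,2q)$;\ \ $\fsp(p,q)\subset\so(4p,4q)$;\ \ $\fsl(k,\R),\gl(k,\R)\subset\so(k,k)$;\ \ $\fsp(2k,\R)\subset\so(2k,2k)$;\ \ $\g_{2(2)}\subset\so(4,3)$;\ \ $\so(4,3)\subset\so(4,4)$;\ \ $\so(8,1)\subset\so(8,8)$\\ \hline
$SO(n)$&$\so(n,\C)$&$7$&
$\so(p,q)\subset\so(p+q,\C)$;\ \ $\so(7,1)\subset\so(8,\C)$;\ \ $\fsp(2k,\C)+\fsl(2,\R)\subset\so(4k,\C)$;\ \ the subgroups (S1) and (S2)
\end{tabular}
\medskip
\caption{The stable blocks. The type $\tau$ is explained in section 3.}\label{Tab}
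\end{table}

In the table, an algebra without an inclusion stands for the whole of $\uu(W_s)$. The algebras written as $\so(m,1)$ with $6\le m\le10$, and $\so(4,3)\subset\so(4,4)$, act by spinors. The other inclusions are the standard ones. ``Complex'' stands for any complex totally geodesic submanifold; these were classified in \cite{Sa,Ih}. The subgroups are the following.

\smallskip
(S1) The connected groups transitive on a sphere: $SO(k)$, $SU(k)$, $U(k)$, $Sp(k)$, $Sp(k)U(1)$, $Sp(k)Sp(1)$, $G_2$, $Spin(7)$, $Spin(9)$.

(S2) The images of the adjoint representations of types $A$, $D$, $E$ and $F_4$; of $Sp(k)$ on $\wedge^2_0\C^{2k}$ $(k\ge3)$; of $F_4$, $Sp(4)$, $SU(8)$, $Spin(16)$ on $\R^{26}$, $\R^{42}$, $\R^{70}$, $\R^{128}$ respectively; and the tensor products $SO(2k)\otimes SO(2k)$ and $Sp(k)\otimes Sp(k)$ $(k\ge2)$.

\begin{example}
In a quaternionic Grassmannian the stable submanifolds are the products of sub-Grassmannians. In a real Grassmannian the blocks $\gl(k,\R)$, $\fsl(k,\R)$, $\g_{2(2)}$ and $\so(4,3)$ are the Lagrangian, special Lagrangian, associative and Cayley Grassmannians. The spinor blocks $\so(m,1)$ are spheres $S^m$. In $SU(n)$ the stable submanifolds are the block diagonal products of $SU(k)$, $Sp(k)$ and $SU(2k)/Sp(k)$.
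\end{example}

We prove the easy implication at once.

\begin{lemma}\label{L:ab}
Condition {\rm(a)} implies condition {\rm(b)}.
\end{lemma}

\begin{proof}
The group $G$ acts on $\End W_\C$ by $gAg^{-1}$ and also by $gA\theta(g)^{-1}$. The two actions agree on $K$. Their Casimir operators $C$ and $C'$ differ in that $ie$ acts by $i(eA-Ae)$ in the first and by $i(eA+Ae)$ in the second. So $C'-C=4Q$.

Both operators preserve the $K$-isotypic components. Let $A$ be a normal vector in the component of type $E$, and let $c_0$ be the least Casimir eigenvalue of a $G$-module containing $E$. By \eqref{crit}, $\ip{CA}A\le c_0|A|^2\le\ip{C'A}A$.
\end{proof}

\section{Consequences of the inequality}

Throughout this section we assume (b). The algebra $\g$ is reductive, has no compact ideal, and has its centre in $\q$. Fix a maximal abelian subspace $\fa\subset\q$ and a positive system. In this section roots and weights are the restricted ones, regarded as vectors in $\fa$.

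A simple $\g$-module has one highest weight $\lambda=\lambda_0+\chi$, where $\chi$ is the central part. Its lowest weight is $-\lambda^*$, where $\lambda^*=\lambda_0^*-\chi$ and $\lambda_0^*$ is the dual dominant weight. For two highest weights we have $\ip{\lambda_0}{\mu_0}\ge0$, with equality only if no simple ideal acts nontrivially on both modules. Note that $\sigma$ carries a submodule with highest weight $\lambda$ to one with highest weight $\lambda^*$.

An orthonormal basis of $\q$ is given by one of $\fa$ together with the vectors $(X+X^t)/\sqrt2$, where $X$ runs through orthonormal bases of the positive root spaces. Let $Y\in\uu$ have weight $\nu\ne0$ and put $A=Y+Y^t$. Comparing weights, we get
\begin{equation}\label{QA}
\ip{QA}A=2\ip{QY}Y+\sum_X\ip{XY^tX}Y,
\end{equation}
where $X$ runs through an orthonormal basis of $\g_\nu$. The vector $A$ is normal if $Y\perp\g_\nu$. In particular,
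\begin{equation}\label{nonroot}
\ip{QY}Y\ge0\quad\text{if $\nu\neq0$ is not a root.}
\end{equation}
The diagonal block of $e\in\q$ on the weight space $W_\lambda$ is the scalar $\ip\lambda e$. So if an endomorphism $Y$ maps $W_{-\mu}$ into $W_\lambda$ and kills the other weight spaces, then
\begin{equation}\label{QY}
\ip{QY}Y=-\ip\lambda\mu|Y|^2 .
\end{equation}

\begin{lemma}\label{L:split}
$N$ is a product of blocks. In the linear series each block is semisimple and indecomposable. In the other series each block is indecomposable, or else all its highest weights are equal to half of one root.
\end{lemma}

\begin{proof}
Write $W$ as an orthogonal sum of minimal admissible submodules $W_s$. For $s\ne t$, let $\lambda$ be a highest weight of $W_s$ and $-\mu$ a lowest weight of $W_t$. Let $Y_0\ne0$ be an $\F$-linear map from the lowest weight space in $W_t$ to the highest weight space in $W_s$. Put $Y=Y_0$ in the linear series and $Y=Y_0-\sigma Y_0^t\sigma^{-1}$ otherwise. Then $A=Y+Y^t$ is off-diagonal, hence normal.

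Suppose $\lambda+\mu\ne0$. In the linear series the sum in \eqref{QA} vanishes, since $X$ preserves $W_s$ and $W_t$. In the other series it vanishes unless some $X\in\g_{\lambda+\mu}$ carries the weight $-\mu$ of $W_t$ to the weight $\mu$. By \eqref{QY} we obtain
\begin{equation}\label{obtuse}
\ip\lambda\mu\le0,
\end{equation}
except, in the nonlinear series, when $\lambda=\mu$ is half a root. For $\lambda+\mu=0$ the inequality is trivial.

In the linear series the central parts satisfy $\sum(\dim W_s)\chi_s=0$. If they did not all vanish, two of them would have negative inner product, contrary to \eqref{obtuse}. So $\g$ is semisimple, and by \eqref{obtuse} each simple ideal acts on only one $W_s$.

In the other series, merge the summands whose highest weight is half of the same root. For two of the resulting summands, \eqref{obtuse} holds with both $\mu$ and $\mu^*$. Hence no simple ideal acts on both, and their central parts are orthogonal. The lemma follows.
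\end{proof}

Each block again satisfies (b). So from now on let $N$ be a single block, with $\q\ne0$ and highest weight $\lambda$. Put $\lambda'=\lambda^*$ in the linear series and $\lambda'=\lambda$ otherwise. Let $\mathcal J$ be the space of elements of $\uu$ that map $W_{-\lambda'}$ into $W_\lambda$ and kill the other weight spaces. It is zero exactly when $\uu$ is $\so(p,q)$ or $\so(n,\C)$ and $\dim_\F W_\lambda=1$. We call such blocks \emph{thin} and postpone them to section 4.

Suppose $N$ is not thin. Since $\ip\lambda{\lambda'}>0$, \eqref{nonroot} and \eqref{QY} show that $\delta=\lambda+\lambda'$ is a root. It follows that $\g$ is simple, $\lambda'=\lambda^*$, $\delta$ is the highest root, and $\g_\delta\subset\mathcal J$.

\begin{lemma}\label{L:small}
Let $\g$ be simple, and let $V$ be a simple complex $\g$-module for which $\lambda+\lambda^*$ is the highest root $\delta$. Put $m=1+\dim\g_\delta$. Up to automorphisms of $\g$ the following holds.

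{\rm(i)} If $m=2$ and $\dim V_\lambda=1$, then $V$ is the standard module of $\fsl(k,\R)$, $\fsp(2k,\R)$ or $\su(p,q)$.

{\rm(ii)} If $m\ge3$, then $V$ is the standard module of $\fsl(k,\C)$ or $\fsp(2k,\C)$ $(m=3)$, of $\fsp(p,q)$ $(m=4)$, or of $\fsl(k,\HH)$ $(m=5)$, or a spin module of $\so(m,1)$.
\end{lemma}

\begin{proof}
A highest root is a sum of two nonzero dominant weights only in the types $A$, $C$ and $BC$. The summands are then the weights of the standard modules.

In case (i), the complexification of $\g_\delta$ is the whole highest weight line of $V\otimes V^*$. So the remark applies to the root system of $\g_\C$, and $V$ is the standard module of a real form of $\fsl$ or $\fsp$.

In case (ii), apply the remark to the restricted roots. The algebras of these types with $\dim\g_\delta\ge2$ are those listed, together with $\mathfrak f_{4(-20)}$ and $\mathfrak e_{6(-26)}$ \cite[Chapter X]{He}. We need $\ip\lambda{\delta^\vee}=1$. The Satake diagrams show that only the modules listed have this property; for the two exceptional algebras every nontrivial module has $\ip\lambda{\delta^\vee}\ge2$.
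\end{proof}

Which of these modules survive in which series is governed by the periodicity of Clifford algebras. Let $Cl_m$ (resp.\ $Cl_{-m}$) be the real Clifford algebra on $m$ odd self-adjoint (resp.\ skew-adjoint) generators. In the nonlinear series put $\B=\End_\F W$, graded by conjugation with $\sigma$. In the linear series put $\B=\End_\F W\otimes Cl_1$, and identify $\End_\F W$ with the odd part. Then $\m$ consists of the odd self-adjoint elements of $\B$, of trace zero in the linear series.

The algebra $\B$ is graded central simple over $\R$, or over $\C$ in the case of $\uu(a,b)$ and $\fsl(n,\C)$. The \emph{type} $\tau$ in Table \ref{Tab} is its class in the graded Brauer group. This group is $\mathbb Z/8$ over $\R$ and $\mathbb Z/2$ over $\C$, and $Cl_m$ has class $m$. A graded central simple algebra that contains $Cl_m$ as a unital graded subalgebra is the graded tensor product of $Cl_m$ and its graded centralizer. That centralizer is again graded central simple. For these facts see Wall \cite{Wa}.

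\begin{lemma}\label{L:cliff}
Let $N$ be a block that is not thin, and put $m=1+\dim\g_\delta$. Then either $N$ is a complex submanifold of a space of type $2$, $6$ or $0_\C$, or $N$ is indecomposable and $(m,\tau)$ is in the following list:
$$
\begin{array}{c|c|c|c|c|c|c|c|c|c}
m&2&3&4&5&6&7&8&9&10\\ \hline
\tau&0,1&1,2,3,7,1_\C&0,2,3,4,0_\C&1,5,1_\C&2,6,0_\C&7&0&1&2
\end{array}
$$
\end{lemma}

\begin{proof}
Choose an orthogonal basis $X_1,\dots,X_{m-1}$ of $\g_\delta$ with $[X_a,X_a^t]=\delta^\vee$. Since $\ip\lambda{\delta^\vee}=\ip{\lambda^*}{\delta^\vee}=1$, each $X_a$ is an isometry of $W_{-\lambda^*}$ onto $W_\lambda$. The elements $\gamma_0=\delta^\vee$ and $\gamma_a=X_a+X_a^t$ of $\q$ anticommute. Their square is the projection $\pi$ onto $W_\lambda+W_{-\lambda^*}$. For $Y\in\mathcal J$, \eqref{QA} and \eqref{QY} give
\begin{equation}\label{Qcl}
\ip{QA}A=-\ip\lambda{\lambda^*}|A|^2+\tfrac14|\delta|^2\sum_{a=1}^{m-1}\ip{\gamma_aA\gamma_a}A .
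\end{equation}
These $A$ are precisely the odd self-adjoint elements of $\pi\B\pi$ that anticommute with $\gamma_0$.

The algebra $\pi\B\pi$ has type $\tau$. Write it as $Cl_m\hat\otimes\Z$, where $\Z$ is the graded centralizer of the $\gamma_a$. Consider $A=\gamma_1\cdots\gamma_jz$, where $0\le j<m$ and $0\ne z\in\Z$ has parity opposite to $j$. It is self-adjoint if $z^t=z$ and $j\equiv0,1$, or if $z^t=-z$ and $j\equiv2,3\pmod 4$. It commutes with $\gamma_1,\dots,\gamma_j$ and anticommutes with the other $\gamma_a$. It is normal if $j\ne1$, and also if $j=1$ and $z\perp\pi$. The sum in \eqref{Qcl} equals $(2j-m+1)|A|^2$, so (b) forces $m\le2j$. Taking $j=0,1,2,3,5$ in turn, we find:
\begin{itemize}
\item $\Z$ has no nonzero odd self-adjoint element;
\item $m=2$ if $\Z$ has an even projection other than $0$ and $\pi$;
\item $m\le4$ if $\Z$ has a nonzero odd element;
\item $m\le6$ if $\Z$ has a nonzero even skew element;
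\item $m\le10$ in all cases.
\end{itemize}

Suppose first that $\Z$ has an odd part. All odd elements $u$ are skew, so $hu=uh^t$ for every even $h$. The odd part generates $\Z$, so even projections are central and therefore trivial. Hence the even part is a division algebra on which transposition is an automorphism, and it is $\R$ or $\C$. Thus $\Z$ is $Cl_{-1}$ or $Cl_{-2}$. We get $m\le4$, and $\tau=m-1$ or $m-2$.

Suppose next that $\Z$ is purely even. It is then a matrix algebra over $\R$, $\C$ or $\HH$, and $\tau$ is $m$, $m_\C$ or $m+4$ respectively. If $m\ge3$, then $\Z$ is a division algebra, and $m\le6$ unless $\Z=\R$.

If $\Z$ is even and $m=2$, then $\tau$ is $2$, $0_\C$ or $6$. In these types the complex structure of $\m$ is multiplication by an even element $J$ that commutes with even and anticommutes with odd elements. Therefore $J\pi=\pm\gamma_0\gamma_1$, and $J\gamma_0\in\q$. As $J$ commutes with $\kk$ and $\q$ is $\kk$-irreducible, $J\q=\q$.

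In all other cases $\Z$ has no nontrivial even projection, so $N$ is indecomposable. Collecting the cases gives the list.
\end{proof}

\begin{proposition}\label{P:thick}
A block that satisfies {\rm(b)} and is not thin appears in Table \ref{Tab}.
\end{proposition}

\begin{proof}
Assume that the block is not complex. The equation $\dim\pi\B\pi=2^m\dim\Z$ determines $\dim W_\lambda$.

Let $m=2$. If $\tau=1$, then $\dim_\R W_\lambda=1$, and Lemma \ref{L:small}(i) gives $\fsl(k,\R)$ or $\fsp(2k,\R)$. If $\tau=0$, then $\dim_\R W_\lambda=2$. The centralizer of $\fa$ in $\kk$ acts on this plane through $\so(2)$, so the simple constituents of $W_\C$ have one-dimensional highest weight spaces. Since $\lambda=\lambda^*$, we get $\su(p,q)$ or $\fsp(2k,\R)$.

For $m\ge3$, combine Lemmas \ref{L:small}(ii) and \ref{L:cliff}. In the nonlinear series, $\lambda=\lambda^*$ excludes $\fsl(k,\C)$ with $k\ge3$.

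Finally, an indecomposable $W$ is a simple module or the sum of a simple module and its image under $\sigma$. It is determined, together with its form up to a scalar, by any simple constituent of $W_\C$. This gives the inclusions in the table.
\end{proof}

\section{Stability in the orthogonal series}

We now treat thin blocks, still assuming (b). Here $\F=\R$ for the real Grassmannians and $\F=\C$ for $SO(n)$. The block is indecomposable.

\begin{lemma}\label{L:dual}
If $\lambda\ne\lambda^*$, then $W=V\oplus\sigma V$, and $\g$ acts on $V$ as $\R$, $\fsl(k,\F)$, $\fsl(k,\F)+\R$ or $\fsp(2k,\F)+\R$ in the standard representation.
\end{lemma}

\begin{proof}
Let $V$ be the simple submodule with highest weight $\lambda$. We have $\g\subset\gl(V)\subset\uu$, and we may compute in $\gl(V)$ with its own trace form. Put $d=\dim_\R V$. Then $|\chi|^2\le1/d$. If $\lambda_0=0$, then $\g=\R$, so assume $\lambda_0\ne0$.

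The matrix $\lambda_0$ has trace zero, largest eigenvalue $a=|\lambda_0|^2=\tr\lambda_0^2$, and least eigenvalue $-b=-\ip{\lambda_0}{\lambda_0^*}$. As in the variance inequality of Bhatia and Davis \cite{BD},
$$0\le\tr\,(a-\lambda_0)(\lambda_0+b)=a(db-1).$$
Hence $\ip\lambda{\lambda^*}=b-|\chi|^2\ge0$, and equality implies that $\lambda_0$ has only two eigenvalues.

We claim that $\delta=\lambda+\lambda^*$ is a root. If not, \eqref{nonroot} and \eqref{QY} force equality above. The root vectors that lower the eigenvalue of $\lambda_0$ generate $V$ from $V_\lambda$, and now they can be applied only once. So the lowest weight differs from $\lambda$ by a root, a contradiction.

Thus the semisimple part of $\g$ is simple, and $\g_\delta$ lies in the $\F$-line of maps $V_{-\lambda^*}\to V_\lambda$. Suppose $\F=\C$ and $\g_\delta=\R X_1$. Then $Y=iX_1$ gives a normal vector $A$ anticommuting with $\gamma_1$, and \eqref{Qcl} is negative. So $\dim\g_\delta=\dim_\R\F$, and Lemma \ref{L:small} finishes the proof.
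\end{proof}

Now let $\lambda=\lambda^*$. Then $\g$ is semisimple, and $V=W\otimes_\F\C$ is a simple orthogonal $\g_\C$-module. Let $\h$ be the image of $\g_\C$ in $\so(V)=\wedge^2V$. Extend $\fa$ to a Cartan subalgebra with a compatible positive system. From here on roots belong to this Cartan subalgebra, and a bar denotes restriction to $\fa$.

Let $\Lambda$ be the highest weight of $V$, so that $\bar\Lambda=\lambda$. Its \emph{labels} are the numbers $\ell=\ip\Lambda{\alpha^\vee}$ for the simple roots $\alpha$, and its \emph{support} is the set of $\alpha$ with $\ell>0$. Because the block is thin, the support contains no black node of the Satake diagram.

We need a short list of weights. For a self-dual dominant weight $\Lambda\ne0$ of a simple algebra, with all labels at most $1$, let $r$ be the maximum of $|\Lambda|^2/|\alpha|^2$ over the support. If $r\le1$, then $\Lambda$ is no longer than a long root. So it is a root, a minuscule weight, or the third or fourth fundamental weight of $\fsp_k$. Up to automorphisms the cases are as follows. A star marks the symplectic modules, and a subscript in parentheses gives the dimension.
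\begin{equation}\label{list}
\begin{array}{l|l}
r=\frac14&\fsp_1^{\,*}\ \text{standard}\\[2pt]
r=\frac12&\so_k\ (k\ge5)\ \text{and}\ \fsp_k^{\,*}\ (k\ge2)\ \text{standard}\\[2pt]
r=\frac34&(\so_7)_{(8)},\ (\fsl_6)^*_{(20)},\ (\fsp_3)^*_{(14)},\ (\so_{12})^*_{(32)},\ (\mathfrak e_7)^*_{(56)}\\[2pt]
r=1&\text{adjoint, except for }\fsp_k\ (k\ge1);\ \ \fsp_k\text{ on }\wedge^2_0\ (k\ge3);\\
&(\g_2)_{(7)},\ (\mathfrak f_4)_{(26)},\ (\so_9)_{(16)},\ (\fsp_4)_{(42)},\ (\fsl_8)_{(70)},\ (\so_{16})_{(128)}
\end{array}
\end{equation}
It follows that in rank at least two, any self-dual dominant weight with label $\ell$ at $\alpha$ satisfies
\begin{equation}\label{half}
|\Lambda|^2\ge\tfrac12\ell^2|\alpha|^2 .
\end{equation}

For $\alpha$ in the support, $2\Lambda-\alpha$ is a highest weight of $\wedge^2V$. We call $\h$ \emph{large} if one of these weights is a root of $\h$. If $\h$ is not simple, this requires two ideals, with $2\Lambda$ restricting to $\alpha$ on one and to a root on the other. If $\h$ is simple, we inspect the highest roots. The outcome is that the large algebras are
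\begin{equation}\label{large}
\so(V),\qquad\so_7\subset\so_8,\qquad\g_2\subset\so_7,\qquad\fsp_k+\fsp_1\subset\so_{4k}.
\end{equation}

\begin{lemma}\label{L:share}
If $\h$ is not large, then $\F=\C$ and $N$ is a subgroup of $SO(n)$. Moreover $|\Lambda|^2\le2\ip\Lambda\alpha$ for every $\alpha$ in the support.
\end{lemma}

\begin{proof}
Let $v$ be a unit highest weight vector and $v'$ a unit vector of weight $\Lambda-\alpha$. The element $Y=v\wedge v'$ has restricted weight $2\lambda-\bar\alpha$, which is nonzero because $\dim V>2$. The corresponding restricted weight space of $\wedge^2V$ is $v\wedge\g_{-\bar\alpha}v$, complexified, and all positive restricted root vectors kill it. If it met $\h$, it would contain a highest root vector of $\h$, of weight $2\Lambda-\alpha'$ with $\alpha'$ simple. So $2\lambda-\bar\alpha$ is not a restricted root, and \eqref{nonroot} applies.

On $\wedge^2V$ we have $Q=-\sum e\otimes e$. Hence
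$$\ip{QY}Y/|Y|^2=-\ip\lambda{\lambda-\bar\alpha}+\sum_e|\ip{ev}{v'}|^2 .$$
A unit root vector for $-\alpha$ sends $v$ to a vector of square length $\ip\Lambda\alpha$. Its projection to $\q_\C$ has square length $\frac12$. Therefore
\begin{equation}\label{second}
|\lambda|^2\le B_\alpha:=\ip\lambda{\bar\alpha}+\tfrac12\ip\Lambda\alpha .
\end{equation}

For a simple ideal of $\g$, let $\lambda_s$ be the component of $\lambda$ in it. Define its \emph{share} $f$ as the maximum of $|\lambda_s|^2/B_\alpha$ over its nodes in the support. The share does not depend on the scale of the metric on the ideal. By \eqref{second}, the shares add up to at most $1$. There are four kinds of ideals. In describing them, we write $\Lambda$ for the component of the highest weight in the ideal.

\smallskip
(1) The ideal is complex, and $\Lambda=(\Lambda_1,\Lambda_2)$ with $\Lambda_2=0$. Then $f$ is the maximum of $|\Lambda|^2/(\ell|\alpha|^2)$. It is $\ell/4$ in rank one. In higher rank it is at least $\ell/2$, by \eqref{half}.

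(2) The ideal is complex, and $\Lambda_1,\Lambda_2\ne0$. Take a shortest $\alpha$ in the union of the supports. Number its labels so that $\ell_1\ge1$ and either $\ell_2=0$ or $\ell_2\ge\ell_1$. Then
$$f\ge\frac{2|\Lambda_1+\Lambda_2|^2}{(2\ell_1+\ell_2)|\alpha|^2}.$$
In rank at least two, \eqref{half} gives $f\ge\frac43$ if $\ell_2\ge\ell_1$, and $f>(\ell_1^2+1)/2\ell_1\ge1$ if $\ell_2=0$. In rank one the bound is $(\ell_1+\ell_2)^2/(4\ell_1+2\ell_2)$. Only the standard module of $\so(3,1)$ remains, with $f=\frac23$.

(3) The ideal is absolutely simple and $\Lambda\in\fa$. Then $f$ is the maximum of $4|\Lambda|^2/(3\ell|\alpha|^2)$. For $\fsl(2,\R)$ this is $\ell/3$. In higher rank, \eqref{half} shows that all labels are at most $1$ and $f=\frac43r$.

(4) The ideal is absolutely simple and $\Lambda\notin\fa$. Then two nodes joined by an arrow of the Satake diagram have different labels, say $\ell_1>\ell_2$. As $\Lambda$ is self-dual, the ideal is $\so(k+2,k)$ with $k\ge3$ odd. Here $f\ge k(\ell_1+\ell_2)^2/(4\ell_1+2\ell_2)$. Only a half-spin module of $\so(5,3)$ remains, with $f=\frac34$.

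\smallskip
Suppose that some ideal is not of kind (1). The number of symplectic tensor factors of $V$ is even. If $\g$ is simple, the above and \eqref{list} show that $\h$ is $\so(V)$ or $\so_7\subset\so_8$.

Let $\g$ be not simple. All shares are at least $\frac14$. Those below $\frac12$ belong to the standard modules of $\fsl(2,\C)$ (share $\frac14$) and $\fsl(2,\R)$ (share $\frac13$). If an ideal not of kind (1) has share at least $\frac23$, it has a single partner, which is one of these two. The ideal is then symplectic, so it is $\fsp(2k,\R)$. Otherwise one ideal is $\fsl(2,\R)$ with share $\frac13$. The others then have total share at most $\frac23$ and include an odd number of symplectic factors. So there is only one other ideal, and it acts by the standard module of some $\fsp_k$. In every case $\h$ is large, contrary to the hypothesis.

So all ideals are of kind (1). Then $\g$ is a complex subalgebra of $\so(n,\C)$, that is, $N$ is a subgroup. In this case \eqref{second} reads $|\Lambda|^2\le2\ip\Lambda\alpha$.
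\end{proof}

\begin{proposition}\label{P:grass}
A thin block of a real Grassmannian that satisfies {\rm(b)} appears in Table \ref{Tab}.
\end{proposition}

\begin{proof}
We use Lemmas \ref{L:dual} and \ref{L:share} and the real forms of \eqref{large}. The candidates are $\so(p,q)$, $\fsl(k,\R)$, $\gl(k,\R)$, $\so(4,3)$, $\g_{2(2)}$, and $\fsp(2k,\R)+\g'$ with $k\ge2$ and $\g'=\R$ or $\fsl(2,\R)$.

In the last case $W=\R^{2k}\otimes\R^2$ and $\sigma=J\otimes J$, where $J$ denotes the complex structures. Take a skew matrix $B\ne0$ on $\R^{2k}$ that anticommutes with $J$. Then $A=B\otimes J$ is normal. The first factor contributes nothing to $QA$, because $eBe+(Je)B(Je)=0$. The symmetric elements of $\g'$ anticommute with $A$. So $\ip{QA}A<0$, and this case is excluded.
\end{proof}

For subgroups we need \eqref{crit} itself. If $N$ is a subgroup $S$, we can take $G=S\times S$ with $K$ the diagonal. The normal types are the constituents $V_\kappa$ of the complexified $\uu/\g$, that is, of $\so(n)/\operatorname{Lie}S$, and they lie in $V_\kappa\boxtimes1$ and $1\boxtimes V_\kappa$. Since $V_{\mu+\nu}\subset V_\mu\otimes V_\nu$ and $c(\mu+\nu)=c(\mu)+c(\nu)+2\ip\mu\nu$, we have:
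\begin{equation}\label{dom}
\parbox{.84\textwidth}{\emph{$S$ is unstable if some $\kappa$ is a sum of two dominant weights $\mu,\nu$ of $S$ with $\ip\mu\nu>0$.}}
\end{equation}

\begin{proposition}\label{P:SO}
A stable thin block of $SO(n)$ appears in Table \ref{Tab}.
\end{proposition}

\begin{proof}
The blocks of Lemma \ref{L:dual} are the subgroups $SO(2)$, $SU(k)$, $U(k)$ and $Sp(k)U(1)$.

Let $\h$ be large. If $N$ is a subgroup, it is in (S1). Otherwise, since the support avoids the black nodes, $\g$ is one of the following:
\begin{itemize}
\item $\so(p,q)$ in the standard representation, or $\fsp(2k,\C)+\fsl(2,\R)$;
\item $\so(5,3)$ or $\so(4,3)$ on spinors, or $\g_{2(2)}$;
\item $\fsp(2k,\R)+\fsl(2,\R)$ or $\fsp(2k,\R)+\fsl(2,\C)$, with $k\ge2$.
\end{itemize}
Those in the first line are in the table. In the second line $G$ is $Spin(8)$, $Spin(7)$ or $G_2$, and $K$ is connected. The space $i\kk$ is normal and lies in a copy of the adjoint module. A three-dimensional ideal of $\kk$ also occurs in $\C^8$ or $\C^7$, which has a smaller Casimir eigenvalue. So $N$ is unstable. In the third line the normal vector $iJ\otimes1$ anticommutes with $k(k+1)\ge6$ basis vectors of $\q$ and commutes with the remaining two or three. This contradicts (b).

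Let $\h$ be not large, so that $N=S$ is a subgroup and each $\kappa=2\Lambda-\alpha$ is a normal highest weight. If a label is at least $2$, then $\Lambda-\alpha$ is dominant and nonzero, and \eqref{dom} applies. So all labels are at most $1$, and $|\Lambda|\le|\alpha|$ on the support.

If $S$ is simple, it is an orthogonal entry of \eqref{list}. By \eqref{dom} we discard the adjoint modules of $\so_{2k+1}$ $(k\ge3)$, where $\kappa=(e_1+e_2+e_3)+e_1$, and of $\g_2$, where $\kappa$ is three times the first fundamental weight. The remaining entries are $Spin(9)$ and groups in (S2).

If $S$ is not simple, the numbers $r$ of its factors add up to at most $1$. Equality forces all $\alpha$ in the support to have the same length. By parity, and since $\h$ is not large, $S$ is one of the following: $SO(k)\otimes SO(l)$ with $k,l\ge4$; $Sp(k)\otimes Sp(l)$ with $k,l\ge2$; or $Sp(1)$ tensored with a starred entry having $r=\frac34$. In each case equality holds.

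Now $\alpha^\vee$ has the eigenvalues $0,\pm1$ on $V$, so $|\alpha^\vee|^2$ is proportional to the fraction of nonzero eigenvalues. This fraction is $4/k$ for $SO(k)$, $2/k$ for $Sp(k)$ with $k\ge2$, and $1$ for $Sp(1)$. It is less than $1$ for the starred entries with $r=\frac34$. So the third case is impossible, and $k=l$ in the other two. Finally, for $SO(k)\otimes SO(k)$ with $k$ odd, \eqref{dom} applies to
$$\kappa=(e_1+e_2;2e_1)=(e_1+e_2;e_1)+(0;e_1).\qedhere$$
\end{proof}

For a product of blocks, $G$ and $K$ are the products of the groups of the blocks. By \eqref{crit}, the blocks of a stable product are therefore stable. Lemmas \ref{L:ab} and \ref{L:split} and Propositions \ref{P:thick}, \ref{P:grass} and \ref{P:SO} now show that (a) implies (c). They also show that (b) implies (c) outside the series $SO(n)$.

\section{Stability of the blocks}

It remains to prove that (c) implies (a). Call a $K$-type $E\subset V$ \emph{minimal in} the simple $G$-module $V$ if no simple $G$-module containing $E$ has a smaller Casimir eigenvalue.

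Consider a product of blocks. Its normal space consists of three parts: the normal spaces of the blocks, vectors on which $C=0$, and off-diagonal terms. The types of the last part are exterior tensor products of types in $(W_s)_\C$ and $(W_t)_\C^*$. Casimir eigenvalues add over the factors of $G$. So it suffices to prove two things for each block.

\smallskip
(I) The block is stable.

(II) Every $K$-type of $W_\C$ is minimal in the simple summand containing it.

\smallskip\noindent
Normal types with $C=0$ can be ignored. We shall use the following observation.
\begin{equation}\label{ext}
\parbox{.84\textwidth}{\emph{If a weight $\xi$ of $E$, regarded as a vector in the Lie algebra of $G$, is an extremal weight of $V$, then $E$ is minimal in $V$.}}
\end{equation}
Indeed, any module containing $E$ has a weight $\mu$ with $\frac12(\mu+\theta\mu)=\xi$, for a $\theta$-stable maximal torus. The function $c$ is convex and $\theta$-invariant, so $c(\mu)\ge c(\xi)$.

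\subsection*{Complex blocks}
These are stable because they minimize volume \cite{Fe}. They remain complex when we add a trivial summand to $W$, of mixed signature in the case of $\uu(a,b)$. The new off-diagonal terms contain every $K$-type of $W_\C$, so (II) follows from \eqref{crit}.

\subsection*{Spheres}
For $\so(m,1)$ with $6\le m\le10$, the proof of Lemma \ref{L:cliff} gives $\B=Cl_m\hat\otimes\Z$, where $\Z$ is a purely even division algebra. The normal space is spanned by products of $j$ of the $\gamma_a$ with an element of $\Z$. Here $j\ge3$ is odd, and $j=3$ occurs only if $\Z\ne\R$, hence only if $m=6$. So $2j\ge m$.

These vectors form $K$-modules $\wedge^{m-j}\C^m$ lying in $\wedge^{j+1}\C^{m+1}\cong\wedge^{m-j}\C^{m+1}$. Since $m-j\le m/2$, \eqref{ext} gives (I). The spin modules have the least Casimir eigenvalue among the modules on which $-1\in Spin(m)$ acts nontrivially. This gives (II).

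\subsection*{The other blocks, except those treated below}
Here we leave aside the lists (S1), (S2) and the block $\fsp(2k,\C)+\fsl(2,\R)$. In the remaining cases $W_\C$ has no $K$-fixed vector, and its summands have the least Casimir eigenvalue among nontrivial $G$-modules. So (II) holds.

Let $V$ be the standard module of $G$, or of a factor of $G$. The normal types are read off from the decompositions
\begin{gather*}
\gl(V)=S^2V+\wedge^2V,\qquad\so(V\otimes\C^2)=S^2V+3\wedge^2V,\\
\fsp(V\otimes\C^2)=3S^2V+\wedge^2V
\end{gather*}
for symplectic $V$, and from $\so(V+V^*)=\gl(V)+\wedge^2V+\wedge^2V^*$. When a complex algebra is made real, the new symmetric matrices are antilinear and form $S^2V$. Up to duals and the exchange of factors, the normal types fall into four classes.

(1) Types in $\wedge^2_0V$, for $\fsp(2k,\R)$ and $\fsp(p,q)$, and types in $\C^7$, for $\g_{2(2)}$ and $\so(4,3)$. They are nontrivial: $\wedge^2_0V$ has no $U(k)$-fixed vector, and in the other cases they are $\C^{2p}\otimes\C^{2q}$ and $\C^4$. The centre of $G$ lies in $K$ and acts trivially on them. Among the nontrivial modules on which the centre acts trivially, $\wedge^2_0V$ and $\C^7$ have the least Casimir eigenvalue.

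(2) The simple ideals of $\kk$ inside the adjoint module, for $\fsp(p,q)$ and $\fsl(k,\HH)$, and types in $\wedge^2V$, for $\su(p,q)$. In the former case the highest weights are long roots of $G$. In the latter $K$ has maximal rank, and all weights of $\wedge^2V$ are extremal. So \eqref{ext} applies.

(3) For $\fsl(k,\C)$ and $\fsp(2k,\C)$, where $G=S\times S$: the type $S^2V$ in $V\boxtimes V$, and the type $\wedge^2_0V$ in $\wedge^2_0V\boxtimes1$. A module with both factors nontrivial has $c\ge2c(V)$, and $c(\wedge^2_0V)\le2c(V)\le c(S^2V)$. So both types are minimal.

(4) Types in $\wedge^2V$, for $\fsl(k,\R),\gl(k,\R)\subset\so(k,k)$ and for $\so(p,q)\subset\so(p+q,\C)$. Here $G$ is $SU(k)$, $U(k)$ or $SO(p+q)$. Only the modules $1$, $V$, $V^*$ and $\det^{\pm1}$ can have a smaller eigenvalue than $\wedge^2V$. The group $K$ contains all diagonal sign matrices of $G$, and they act on $\wedge^2V$ by the characters $\epsilon_a\epsilon_b$. Such a character occurs in one of the modules just named only when that module has the same eigenvalue as $\wedge^2V$.

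\subsection*{The block $\fsp(2k,\C)+\fsl(2,\R)$}
Here $G=(Sp(k)\times Sp(k)\times Sp(1))/\{\pm1\}$. The group $K$ contains the diagonal $Sp(k)$, the circle $U(1)\subset Sp(1)$ and the element $(1,-1,j)$. A simple module $V_1\boxtimes V_2\boxtimes V_3$ has an even number of odd factors, and $c=c_1+c_2+c_3/2k$. We normalize so that for $Sp(k)$
$$c(\C^{2k})=2k+1,\qquad c(\wedge_0^2)=4k,\qquad c(S^2)=4k+4 .$$

One normal type is a nontrivial character lying in $1\boxtimes1\boxtimes S^2$. This module has $c=4/k$, the least positive value. For $k\ge2$ the other normal types make up $\wedge^2_0\otimes\operatorname{Im}\HH$, with $C=4k+4/k$. Consider a module containing one of them. If $V_1$ and $V_2$ are both nontrivial, then $c\ge4k+2\ge4k+4/k$. Otherwise one is trivial, the other is $\wedge^2_0$, and $V_3$ is even. Moreover $V_3$ is nontrivial, because $U(1)$ and $j$ fix no vector of $\operatorname{Im}\HH$. So again $c\ge4k+4/k$, and (I) holds.

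In a module containing a type of $W_\C$, the factor $V_3$ and one of $V_1,V_2$ are odd. This gives (II).

\subsection*{The subgroups}
Take $G=S\times S$, and let $\Lambda$ be a highest weight of $\C^n$. If $V_\kappa$ occurs in $V_\mu\otimes V_\nu$, then $\kappa$ is the sum of a weight of $V_\mu$ and a weight of $V_\nu$. So (I) and (II) follow once we show
\begin{equation}\label{sub}
c(\mu)+c(\nu)\ge c(\kappa)\quad\text{whenever }\kappa=\mu+\nu,
\end{equation}
for nonzero weights $\mu,\nu$ of $S$, where $\kappa$ is $\Lambda$ or a normal highest weight.

For the orthogonal entries of \eqref{list}, we have
$$c(2\Lambda-\alpha)=2c(\Lambda)+2|\Lambda|^2-2|\alpha|^2\le2c(\Lambda).$$
Every weight of $\wedge^2\C^n$ lies below some $2\Lambda-\alpha$, so $c(\kappa)\le2c(\Lambda)$. The same bound holds for $SU(k)$, $U(k)$ and $Sp(k)$, whose normal types are trivial or lie in the second exterior power of the standard module or its dual. For $SO(k)$ only $\kappa=\Lambda$ occurs. Hence \eqref{sub} holds whenever $c(\Lambda)$ is the least positive value of $c$ on the weights of $S$. This settles $SO(k)$, $SU(k)$, $U(k)$, $Sp(k)$, $G_2$, $Spin(7)$, the adjoint groups of types $A$, $D$, $E$, and the representations $\wedge^2_0$ and $\R^{26}$.

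Five simple groups remain. In each, the normal space is the simple module with highest weight $\kappa=2\Lambda-\alpha$, and $c(\kappa)=2c(\Lambda)$. In the usual coordinates, with $c_0$ the least positive value of $c$, the data are:
$$
\begin{array}{l|c|c|l}
&c_0&c(\Lambda)&\kappa\\ \hline
Spin(9)&8&9&(1,1,1,0)\\
SU(8)&16&18&(1,1,1,0,0,-1,-1,-1)\\
Spin(16)&28&30&(1,1,1,1,1,1,0,0)\\
Sp(4)&16&24&(2,2,2,0)\\
F_4\text{ (adjoint)}&12&18&(2,1,1,0)
\end{array}
$$
As $c(\Lambda)\le2c_0$, \eqref{sub} holds for $\Lambda$. If it failed for $\kappa$, one summand, say $\mu$, would have $0<c(\mu)<c(\Lambda)$. In all five cases this makes $\mu$ a root, and a short one for $F_4$. By the triangle inequality,
$$c(\mu)+c(\nu)-c(\kappa)\ge-2\ip\mu\nu=|\mu|^2\,(2-\ip\kappa{\mu^\vee}).$$
The right side is negative only for $Sp(4)$ and $F_4$, with $\mu$ short and $\ip\kappa{\mu^\vee}=4$. There $c(\mu)+c(\nu)$ equals $16+32$ and $12+24$ respectively, which is $c(\kappa)$.

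Finally, let $S$ be $Sp(k)U(1)$, $Sp(k)Sp(1)$, $SO(2k)\otimes SO(2k)$ or $Sp(k)\otimes Sp(k)$, with $k\ge2$. A weight of $S$ is a pair whose components are both even or both odd, according to the action of $-1$. Among the odd weights $\Lambda$ has the least $c$, which proves \eqref{sub} for $\Lambda$.

The normal weights $\kappa$ are even, and they satisfy $c(\kappa)\le2c(\Lambda)$. In the first two cases this reads
$$4k+4/k\le2(2k+1+1/k)\qquad\text{and}\qquad4k+8/k\le2(2k+1+3/k),$$
and in the last two it is an equality. So \eqref{sub} holds if $\mu$ and $\nu$ are odd. If they are even, we argue in each factor separately. The component of $\kappa$ is $0$, $e_1\pm e_2$ or $\pm2e_1$. Its $c$ is at most twice the least positive value of $c$ on the even weights of that factor, and \eqref{sub} follows.

This completes the proof of Theorem \ref{T}.\qed

\begin{remark}
Condition (b) does not imply (a) in $SO(n)$. For the adjoint group $G_2\subset SO(14)$, the normal space is simple with $c(\kappa)=2c(\Lambda)$, so $Q$ vanishes on it. Yet this subgroup is unstable by \eqref{dom}.
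\end{remark}

\begin{remark}
By Theorem \ref{T}, the stable simple subgroups of $SU(n)$ and $Sp(n)$ all have Dynkin index one. In these groups the theorem of Mashimo and Tasaki \cite{MT2} therefore has a converse. In $SO(n)$ it has none, and (S1) and (S2) display all the exceptions.
\end{remark}

\begin{remark}\label{R}
Eight of the ten series are simply connected. A stable totally geodesic submanifold of $Spin(n)$ or of an oriented Grassmannian projects to a stable one, so its image is given by Theorem \ref{T}. The converse fails, as $\R P^1\subset\R P^2$ shows, and we have not determined which products lift to stable submanifolds. Quotients of the classical spaces can contain further stable submanifolds. These quotients and the exceptional spaces remain open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} R. Bhatia and C. Davis, A better bound on the variance, Amer. Math. Monthly {\bf 107} (2000), 353--357.

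\bibitem{CLN} B.-Y. Chen, P.-F. Leung and T. Nagano, Totally geodesic submanifolds of symmetric spaces, III, arXiv:1307.7325.

\bibitem{Fe} H. Federer, Some theorems on integral currents, Trans. Amer. Math. Soc. {\bf 117} (1965), 43--67.

\bibitem{He} S. Helgason, Differential geometry, Lie groups, and symmetric spaces, Academic Press, New York, 1978.

\bibitem{Ih} S. Ihara, Holomorphic imbeddings of symmetric domains, J. Math. Soc. Japan {\bf 19} (1967), 261--302.

\bibitem{Ki} T. Kimura, Stability of certain reflective submanifolds in compact symmetric spaces, Tsukuba J. Math. {\bf 32} (2008), 361--382.

\bibitem{KT} T. Kimura and M. S. Tanaka, Stability of certain minimal submanifolds in compact symmetric spaces of rank two, Differential Geom. Appl. {\bf 27} (2009), 23--33.

\bibitem{LS} H. B. Lawson and J. Simons, On stable currents and their application to global problems in real and complex geometry, Ann. of Math. {\bf 98} (1973), 427--450.

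\bibitem{Ma} K. Mashimo, On the stability of Cartan embeddings of compact symmetric spaces, Arch. Math. (Basel) {\bf 58} (1992), 500--508.

\bibitem{MT1} K. Mashimo and H. Tasaki, Stability of maximal tori in compact Lie groups, Algebras Groups Geom. {\bf 7} (1990), 114--126.

\bibitem{MT2} K. Mashimo and H. Tasaki, Stability of closed Lie subgroups in compact Lie groups, Kodai Math. J. {\bf 13} (1990), 181--203.

\bibitem{O1} Y. Ohnita, Stable minimal submanifolds in compact rank one symmetric spaces, T\^ohoku Math. J. {\bf 38} (1986), 199--217.

\bibitem{O2} Y. Ohnita, On stability of minimal submanifolds in compact symmetric spaces, Compositio Math. {\bf 64} (1987), 157--189.

\bibitem{Sa} I. Satake, Holomorphic imbeddings of symmetric domains into a Siegel space, Amer. J. Math. {\bf 87} (1965), 425--461.

\bibitem{Tk} M. Takeuchi, Stability of certain minimal submanifolds of compact Hermitian symmetric spaces, T\^ohoku Math. J. {\bf 36} (1984), 293--314.

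\bibitem{Ta} M. S. Tanaka, Stability of minimal submanifolds in symmetric spaces, Tsukuba J. Math. {\bf 19} (1995), 27--56.

\bibitem{Wa} C. T. C. Wall, Graded Brauer groups, J. Reine Angew. Math. {\bf 213} (1964), 187--199.

\end{thebibliography}
\end{document}
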